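\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{Def}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathcal K}
\newcommand{\PP}{\mathcal P}
\newcommand{\VV}{\mathcal V}
\newcommand{\la}{\lambda}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}
\title[Laguerre--Hahn moment problems]{Determinacy and Nevanlinna matrices of the $q$-Laguerre--Hahn moment problems}
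\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Hamburger moment problems with unbounded support whose Stieltjes series satisfies a $q$-difference Riccati equation. They include the unbounded families of the $q$-Askey scheme, and the semiclassical and associated polynomials on $q$-linear and Askey--Wilson lattices. Such a problem is shown to be determinate of infinite index if and only if a rank two vector bundle on $\C^*/q^\Z$ is unstable. In the indeterminate case the Nevanlinna matrix satisfies a linear $q$-difference equation, and this property characterizes the class. As a consequence we obtain a representation by theta functions, and the number of mass points of every $N$-extremal solution in $[-r,r]$ up to a bounded error.
\end{abstract}

\maketitle

\section{Introduction}
A moment problem poses two questions: whether the solution is unique, and, if it is not, what the solutions are. The second question is answered by the Nevanlinna matrix, but this matrix is defined by infinite sums of orthogonal polynomials and is rarely known. Most known cases belong to the $q$-Askey scheme and were computed one family at a time, by Chihara and Ismail \cite{CI}, Ismail and Masson \cite{IM}, Berg and Valent \cite{BV} and Christiansen \cite{Ch}; see also \v Stampach and \v S\v tov\'\i\v cek \cite{SS}. Berg and Pedersen \cite{BP} determined the growth of the Nevanlinna functions in examples of this kind. Individual solutions have been found by spectral analysis of $q$-difference operators \cite{KS}, \cite{GK}. Our starting point is the solution that Groenevelt \cite{Gr} obtained in this way for the $q^{-1}$-Al-Salam--Chihara polynomials, in the range of indeterminacy found by Askey and Ismail \cite{AI}. All these results rely on $q$-hypergeometric formulas for the polynomials.

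In this paper we use only a first order $q$-difference equation for the Stieltjes series $S$ of the moments,
\[
S(x(\la/q))=\frac{M_{11}(\la)S(x(\la))+M_{12}(\la)}{M_{21}(\la)S(x(\la))+M_{22}(\la)},
\]
where for instance $x(\la)=\la$ or $x(\la)=\la+\la^{-1}$. With rational coefficients this is the Laguerre--Hahn class of Magnus \cite{Ma}. It contains the $q$-Askey scheme, is closed under passing to associated polynomials, and contains the semiclassical weights whose recurrence coefficients solve $q$-Painlev\'e equations, see Ormerod, Witte and Forrester \cite{OWF} and Witte \cite{Wi}. In general the polynomials are not $q$-hypergeometric. Joshi and Lasic Latimer \cite{JL} found their large degree asymptotics in the discrete $q$-Freud II case, but we know of no general result on determinacy or on the Nevanlinna matrix in this class.

We treat both questions for the whole class. The matrix $M=(M_{ij})$ defines a vector bundle on the elliptic curve $\C^*/q^\Z$. Theorem \ref{thm:det} states that the moment problem is determinate of infinite index precisely when this bundle is unstable. For a measure that is not discrete, indeterminacy is therefore equivalent to semistability. The criterion depends on only $k$ numbers, where $k$ is an integer that can be read off from the equation. Theorem \ref{thm:nev} states that in the indeterminate case the Nevanlinna matrix $N$ satisfies
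\[
N(x(\la/q))\,T(\la)=M(\la)\,N(x(\la)),
\]
with $T$ rational in the case of Magnus and of the smallest possible growth at infinity. Conversely, only Laguerre--Hahn problems have such a Nevanlinna matrix. The equation leads to theta functions, to a general form of the Askey--Ismail condition, and to the count $k\log r/(2\log q^{-1})+O(1)$ for the mass points in $[-r,r]$ of every $N$-extremal solution.

The bundle and the normal form that we use come from the analytic theory of $q$-difference equations, see Adams \cite{Ad}, Sauloy \cite{Sa2}, \cite{Sa3}, and Ramis, Sauloy and Zhang \cite{RSZ}. The stability of such bundles is discussed in \cite{Sa3}, without reference to moment problems. We connect the two subjects by two invariance theorems that hold for arbitrary moment problems with unbounded support. One of them extends the theorem of Yuditskii \cite{Yu} that a compactly supported perturbation preserves an infinite index of determinacy.

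The paper is arranged as follows. Section \ref{sec:prelim} collects facts on moment problems and $q$-difference systems. In Section \ref{sec:riccati} the Riccati equation is brought into normal form. In Section \ref{sec:N} we determine how the Nevanlinna matrix changes under M\"obius transformations of $S$ with convergent coefficients, and in Section \ref{sec:index} we show that these transformations preserve an infinite index. The main results are stated and proved in Section \ref{sec:main}.

\subsection{Notations and conventions}
We fix $0<q<1$ and put $\ell=\log(1/q)$, $(z;q)_\infty=\prod_{n\ge0}(1-zq^n)$ and $\theta(z)=(z;q)_\infty(q/z;q)_\infty$. A \emph{measure} is a positive measure on $\R$ with moments of all orders and unbounded support, unless it is called signed or complex.

A formal series $\sum_{n\le d}c_nz^n$ with $c_d\ne0$ has degree $d$. The real series of this form that converge for large $z$ constitute a field $\K$, and $\K_\C$ is the complex version. A \emph{coordinate} is an element of $\K$ of degree one; it is \emph{positive} if its leading coefficient is. A function \emph{has expansion} $F$ if it is asymptotic to the formal series $F$ as $z\to\infty$ in every region $|\im z|\ge\delta>0$, and it is \emph{flat} if $F=0$. We write $M\cdot w=(M_{11}w+M_{12})/(M_{21}w+M_{22})$. The letter $L$ denotes constants that may change from line to line.

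\section{Preliminaries}\label{sec:prelim}
In this section we recall the Nevanlinna parametrization, derive an estimate for it, and define stability of a $q$-difference system.

\subsection{The Hamburger moment problem}
The standard facts below can be found in \cite[Chapters 2, 3]{Ak}. For a measure $\mu$ with moments $s_n$ put
\[
m_\mu(z)=\int\frac{d\mu(x)}{z-x},\qquad S_\mu(z)=\sum_{n\ge0}s_nz^{-n-1}.
\]
We use the notation $m_\mu$ for complex measures too. The function $m_\mu$ has expansion $S_\mu$, and $S_\mu$ diverges because the support is unbounded. Let $P_n$ be the orthonormal polynomials and $Q_n$ those of the second kind, so that $P_nS_\mu-Q_n=O(z^{-n-1})$. The measure is indeterminate if and only if $p\mapsto p(z_0)$ is bounded on the polynomials in $L^2(\mu)$ for some non-real $z_0$. Define
\[
N_n(z)=\mat01{-1}0+z\sum_{j<n}\mat{Q_j(0)Q_j(z)}{P_j(0)Q_j(z)}{Q_j(0)P_j(z)}{P_j(0)P_j(z)}.
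\]
Then $\det N_n=1$, and the columns of $N_n$ are constant linear combinations of $(Q_n,P_n)^T$ and $(Q_{n-1},P_{n-1})^T$.

In the indeterminate case $N_n$ converges locally uniformly to the Nevanlinna matrix $N=\smat ACBD$, whose entries are entire of exponential type zero. The solutions of the moment problem are given by $m=(A\varphi-C)/(B\varphi-D)$, with $\varphi$ a Pick function or $\infty$. Write $y=(B,D)$. For a real column vector $u\ne0$ the zeros of $yu$ are real and simple, and they form the support of an $N$-extremal solution $\mu_u$. Independent vectors $u$ give interlacing supports.

\begin{lemma}\label{lem:y}
In the indeterminate case $1/B$ is flat, and for every real $u\ne0$
\[
\|y(z)\|=o\big(|z|\,|y(z)u|\big),\qquad z\to\infty,\quad \delta\le|\arg z|\le\pi-\delta .
\]
\end{lemma}
\begin{proof}
Put $K(z)=\sum|P_n(z)|^2$. The Christoffel--Darboux formula reads
\[
(z-\xi)\sum_nP_n(z)P_n(\xi)=B(z)D(\xi)-D(z)B(\xi).
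\]
If $y(\xi)u=0$, the right hand side is a constant multiple of $y(z)u$. Integrating the square of the kernel against $\mu_u$ therefore gives
\[
K(z)=|y(z)u|^2\sum_\xi\frac{c_\xi}{|z-\xi|^2},\qquad c_\xi\ge0 .
\]
The sum converges at $z=i$. So it is $O(|z|^2)$ for $|\im z|\ge\delta$, and it tends to $0$ in the sectors. Since $K\ge|P_n|^2$ for all $n$, the function $1/B$ is flat. The second claim follows from $\|y\|\le L(1+|z|K^{1/2})$.
\end{proof}

Following Berg and Dur\'an \cite{BD}, we say that $\mu$ has \emph{infinite index} if $(1+x^2)^n\mu$ is determinate for all $n\ge0$. The other determinate measures have \emph{finite index}. By \cite{BD} they arise from $N$-extremal solutions by deleting finitely many mass points. In particular their support is discrete.

\subsection{$q$-Difference systems}
Let $M\in\GL_2(\K)$. Identifying $(\la,v)$ with $(\la/q,M(\la)v)$ for large $\la$ gives a holomorphic vector bundle on $\C^*/q^\Z$ of degree $\deg\det M$, see \cite{Sa3}. The line bundles of degree $e$ arise in the same way from the functions $\kappa\la^e$. The usual notion of instability thus takes the following form.

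\begin{Def}
$M$ is \emph{unstable} if there are $\kappa\in\C^*$, an integer $e$ with $2e>\deg\det M$, and a holomorphic vector $v\not\equiv0$ on some region $R<|\la|<\infty$, such that
\[
M(\la)v(\la)=\kappa\la^ev(\la/q).
\]
Otherwise $M$ is \emph{semistable}.
\end{Def}

Stability is unaffected by a gauge transformation $M\mapsto G(\la/q)M(\la)G(\la)^{-1}$ with $G\in\GL_2(\K)$, or with $G$ holomorphic for large $\la$ and $\det G=1$. It is also unaffected by scalar factors, because every non-zero $f\in\K$ can be written as
\begin{equation}\label{eq:rank1}
f(\la)=\kappa\la^eg(\la)/g(\la/q),\qquad g\in\K .
\end{equation}
Indeed, if $f=\kappa\la^ef_1$ with $f_1(\infty)=1$, take $g(\la)=\prod_{n\ge0}f_1(\la q^{-n})$.

For a matrix function $T$ we write $T^{[2]}(\la)=T(\la/q)T(\la)$. We call $T\in\GL_2(\K)$ \emph{regular} if the limit
\[
T_\infty=\lim_{\la\to\infty}\la^{-d}\,T^{[2]}(\la),\qquad d=\deg\det T,
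\]
exists. The matrix $T_\infty$ is then invertible.

\begin{lemma}\label{lem:regular}
A regular matrix is semistable.
\end{lemma}
\begin{proof}
If $Tv=\kappa\la^ev(\la/q)$ with $2e>d$, then $\|v(\la/q^2)\|\le L|\la|^{d-2e}\|v(\la)\|$. Hence $v$ decays faster than any power of $\la$, uniformly in the argument, and so $v\equiv0$.
\end{proof}

\section{The Riccati equation}\label{sec:riccati}
In this section we introduce the class of moment problems and reduce the Riccati equation to a linear one. We fix a coordinate $x(\la)=\la+O(1)$, called the lattice.

\begin{Def}\label{def:LH}
A measure $\mu$ is of \emph{Laguerre--Hahn type} if $S=S_\mu$ satisfies, as a formal series,
\begin{equation}\label{eq:riccati}
S(x(\la/q))=M(\la)\cdot S(x(\la))
\end{equation}
for some $M\in\GL_2(\K)$. Its \emph{level} is
\[
k=-\deg\frac{\det M}{(M_{21}S(x(\la))+M_{22})^2}.
\]
We speak of the \emph{rational case} if $x(\la)=\la+\beta_0+\beta_1/\la$, the matrix $M$ is rational, and \eqref{eq:riccati} holds at each pole of $x$.
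\end{Def}

The quotient defining $k$ is the derivative of the M\"obius map at $S$. By the chain rule, $k$ does not change when $S$ is replaced by $G\cdot S$ with $G\in\GL_2(\K)$.

\begin{rem}
With $z=x(\la)$ and $z_\pm=x(\la q^{\mp1/2})$, the equation of Magnus \cite{Ma} is
\[
W(z)\frac{S(z_+)-S(z_-)}{z_+-z_-}=U(z)S(z_+)S(z_-)+V(z)\big(S(z_+)+S(z_-)\big)+Z(z),
\]
with polynomials $W,U,V,Z$, not all zero. Solving for $S(z_+)$ gives the rational case of Definition \ref{def:LH}. The determinant does not vanish identically, since otherwise the equation would factor and $S$ would converge. The semiclassical case $U=0$ corresponds to $M_{21}=0$.
\end{rem}

The next result is the rank two case of Adams' lemma and of the slope filtration \cite{Ad}, \cite{Sa2}. We include a proof.

\begin{prop}\label{prop:normal}
Let $\mu$ be of Laguerre--Hahn type. Then $k\ge1$, and there is $G\in\GL_2(\K)$ such that $F(\la)=G(\la)\cdot S(x(\la))$ satisfies
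\begin{equation}\label{eq:normal}
F(\la/q)=\gamma\la^{-k}F(\la)+b(\la),\qquad \gamma\in\R\setminus\{0\},\quad b\in\K .
\end{equation}
Up to a scalar factor, $G(\la/q)MG(\la)^{-1}$ equals $M_0=\smat{\gamma\la^{-k}}b01$. If $M_{21}=0$ we can take $G_{21}=0$.
\end{prop}
\begin{proof}
Regard all series as series in $t=1/\la$. Let $S_n$ be the sum of the terms of $S(x(\la))$ up to $t^{2n}$, put $\rho_n=M_{21}S_n+M_{22}$, and write $S(x(\la))=S_n+t^nu$. Then
\[
u(qt)=\frac{a_1u+a_2}{a_3u+1},
\]
where
\[
a_1=\frac{M_{11}-M_{21}S_n(qt)}{q^n\rho_n},\qquad
a_2=\frac{M_{11}S_n+M_{12}-\rho_nS_n(qt)}{(qt)^n\rho_n},\qquad
a_3=\frac{t^nM_{21}}{\rho_n}.
\]
For large $n$ the orders of $a_2$ and $a_3$ at $t=0$ are at least $n-O(1)$. The order of $a_1$ is $k$, and its leading coefficient is a fixed non-zero multiple of $q^{-n}$.

Suppose $k\le0$. Take $n$ so large that $|1/a_1(0)|<\frac12$ and that $a_3$ and $a_2/a_1$ vanish at $0$. The equation becomes $u=\big(u(qt)(1+a_3u)-a_2\big)/a_1$. On a small disc the right hand side is a contraction of the set of holomorphic functions that vanish at $0$ and are bounded by $1$. Comparing coefficients shows that there is only one formal solution vanishing at $0$. So $u$ converges, which is impossible.

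Hence $k\ge1$, and $a_1,a_2,a_3$ all vanish at $0$. The series $w=1/u$ satisfies $w=w(qt)(a_1+a_2w)-a_3$. By contraction this equation also has a convergent real solution $w_0$, with $w_0=0$ if $M_{21}=0$. The M\"obius map acting on $F_1=1/(w-w_0)$ fixes $\infty$. So $F_1(\la/q)=fF_1+b_1$ with $f,b_1\in\K$ and $\deg f=-k$. Now use \eqref{eq:rank1} and put $F=gF_1$.
\end{proof}

Let $\VV$ be the $k$-dimensional space of holomorphic functions on $\C^*$ that satisfy $\vartheta(\la/q)=\gamma^{-1}\la^k\vartheta(\la)$. The \emph{Stokes functional} of \eqref{eq:normal} is
\[
\Lambda(\vartheta)=\frac1{2\pi i}\oint_{|\la|=r}\vartheta(\la/q)\,b(\la)\frac{d\la}\la,\qquad\vartheta\in\VV,
\]
with $r$ large, cf.\ \cite{RSZ}. It records the leading growth of the coefficients of $F=\sum f_n\la^{-n}$. To see this, note that $\VV$ has a basis of series $\sum\vartheta_n\la^n$, each supported on one residue class modulo $k$, with $\vartheta_n=\gamma^{-1}q^n\vartheta_{n-k}$. For $b=\sum b_n\la^{-n}$, equation \eqref{eq:normal} gives $\vartheta_nf_n-\vartheta_{n-k}f_{n-k}=q^{-n}\vartheta_nb_n$. Summing, we find for $n\to\infty$ in that residue class
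\begin{equation}\label{eq:coeff}
f_n=\Lambda(\vartheta)/\vartheta_n+O(L^n).
\end{equation}
In particular, the formal solution of \eqref{eq:normal} converges if $\Lambda=0$. This also holds for $b\in\K_\C$.

\begin{lemma}\label{lem:unstable}
If $\Lambda(\vartheta)=\sum_{i=1}^jr_i\vartheta(\alpha_i)$ with $\alpha_i\in\C^*$ and $2j<k$, then $M$ is unstable.
\end{lemma}
\begin{proof}
We may assume that the $\alpha_i$ are distinct modulo $q^\Z$. Put
\[
f_0(\la)=\sum_{i=1}^j\sum_{n\ge0}\frac{r_{i,n}}{\la-\alpha_iq^{-n}},\qquad r_{i,0}=r_i\alpha_i,\quad q\,r_{i,n+1}=\gamma(\alpha_iq^{-n})^{-k}r_{i,n}.
\]
Then $r_{i,n}=O(L^nq^{kn^2/2})$. The function $b_0=f_0(\la/q)-\gamma\la^{-k}f_0(\la)$ has no large poles and is bounded on a sequence of circles tending to infinity, so $b_0\in\K_\C$. For $\vartheta\in\VV$ we have $\vartheta(\la/q)b_0(\la)=(\vartheta f_0)(\la/q)-(\vartheta f_0)(\la)$. By the residue theorem the Stokes functional of $b_0$ is $\Lambda$.

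By \eqref{eq:coeff}, equation \eqref{eq:normal} with $b-b_0$ in place of $b$ has a solution $f_1\in\K_\C$. So $f=f_0+f_1$ solves \eqref{eq:normal}. The vector $v=\prod_i\theta(\la/\alpha_i)\,(f,1)^T$ is holomorphic for large $\la$. Since $\theta(z/q)=-(z/q)\theta(z)$, it satisfies $M_0v=\kappa\la^{-j}v(\la/q)$ for some $\kappa$, and $-2j>-k=\deg\det M_0$.
\end{proof}

\section{Transformations of the Nevanlinna matrix}\label{sec:N}
In this section we compare two arbitrary indeterminate moment problems. Their data carry the indices $1$ and $2$. For the polynomial matrices $M$ that correspond to deleting rows and columns of the Jacobi matrix, relations between the Nevanlinna matrices are classical, see Pedersen \cite{Pe}.

\begin{theorem}\label{thm:transfer}
Let $\chi_1,\chi_2$ be coordinates, let $M\in\GL_2(\K)$, and define for large $\la$
\[
T=N_2(\chi_2)^{-1}\,M\,N_1(\chi_1).
\]
Then $S_2(\chi_2)=M\cdot S_1(\chi_1)$ if and only if $T\in\GL_2(\K)$. In this case
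\begin{equation}\label{eq:size}
\|T(\la)\|^2\asymp|\la|^e\,|\det M(\la)|,\qquad\la\to\infty,
\end{equation}
where $e\in\{0,1\}$ is the parity of $\deg\det M$.
\end{theorem}
\begin{proof}
We abbreviate $S_i(\chi_i)$, $N_i(\chi_i)$, $y_i(\chi_i)$, $B_i(\chi_i)$ to $S_i$, $N_i$, $y_i$, $B_i$. Put $m_i=A_i/B_i$. This function has expansion $S_i$, and
\begin{equation}\label{eq:flat}
(1,-m_i)N_i=(0,-1/B_i)
\end{equation}
is flat by Lemma \ref{lem:y}.

Assume $T\in\GL_2(\K)$. Multiply $N_2T=MN_1$ from the left by $(1,-m_2)$, take the first entry and divide by $B_1$. This shows that $(1,-m_2)M(m_1,1)^T$ is flat, which means $S_2=M\cdot S_1$.

Conversely, assume $S_2=M\cdot S_1$, and put $T_n=N_{2,n}^{-1}MN_{1,n}$. By the description of the columns of $N_{i,n}$ in Section \ref{sec:prelim},
\[
N_{i,n}=\mat1{S_i}01\mat{\chi_i^{-n}}00{\chi_i^n}W_{i,n},
\]
where $W_{i,n}$ has entries in $\R[[1/\la]]$ and determinant $1$. The matrix $M'=\smat1{-S_2}01M\smat1{S_1}01$ is lower triangular, so
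\[
T_n=W_{2,n}^{-1}\mat{(\chi_2/\chi_1)^nM'_{11}}0{(\chi_1\chi_2)^{-n}M'_{21}}{(\chi_1/\chi_2)^nM'_{22}}W_{1,n}.
\]
Hence the entries of $T_n$ have degree at most some $d_0$ independent of $n$. They are holomorphic in a fixed region $R\le|\la|<\infty$ and converge there locally uniformly to the entries of $T$. By the maximum principle $\la^{-d_0}T_n$ is bounded in this region, uniformly in $n$. So $T\in\GL_2(\K)$.

It remains to prove \eqref{eq:size}. The second row of $N_2T=MN_1$ and \eqref{eq:flat} give
\begin{equation}\label{eq:row}
y_2T=\rho\,y_1+\text{flat},\qquad\rho=M_{21}m_1+M_{22}.
\end{equation}
The expansion of $\rho$ is non-zero because $S_1$ diverges. Write $T$ in Smith normal form, $T=U\operatorname{diag}(\la^d,\la^{d-e})U'$, where $e\ge0$ and $U,U'$ are real, holomorphic and invertible at $\infty$. Put $(p_1,p_2)=y_2U$ and $(p_1',p_2')=y_1U'^{-1}$, and let $\la\to i\infty$. Since $U=U(\infty)+O(1/\la)$, Lemma \ref{lem:y} gives $\|y_2\|=o(|\la p_i|)$ for $i=1,2$. Likewise $\|y_1\|=o(|\la p_i'|)$. Now \eqref{eq:row} yields
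\[
\la^e=\frac{p_1'}{p_2'}\,\frac{p_2}{p_1}\,(1+o(1))=o(|\la|^2).
\]
So $e\le1$. As $\det T=\det M$, this is \eqref{eq:size}.
\end{proof}

\section{The index of determinacy}\label{sec:index}
In this section we characterize an infinite index by a property of germs at infinity. Let $\PP$ be the set of germs, on the non-real points near $\infty$, of the functions
\[
f=g+h\,m_\nu,\qquad g,h\in\K,\quad h\ne0,\quad\nu\text{ a measure}.
\]
Every $f\in\PP$ has a divergent expansion. The part of $\nu$ in a bounded interval can be absorbed in $g$, so $\nu$ may be taken to live on $|x|>R$ with $R$ as large as we like. We then have
\begin{equation}\label{eq:mult}
h(z)m_\nu(z)-m_{h\nu}(z)=\int\frac{h(z)-h(x)}{z-x}\,d\nu(x)\in\K .
\end{equation}

\begin{lemma}\label{lem:P}
$\PP$ is invariant under composition with positive coordinates and under $f\mapsto G\cdot f$ for $G\in\GL_2(\K)$.
\end{lemma}
\begin{proof}
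For a positive coordinate $\chi$ the function
\[
\frac1{\chi(z)-\chi(t)}-\frac1{\chi'(t)(z-t)}
\]
is holomorphic at $(z,t)=(\infty,\infty)$. Substituting $x=\chi(t)$ shows that $m_\nu\circ\chi-m_{\nu'}\in\K$ for a measure $\nu'$. This proves the first claim.

Next let $f$ be holomorphic in $\Omega_R=\{|z|>R,\ \im z>0\}$, with $\im f\le0$ and with a divergent real expansion. We claim that $f\in\PP$. The positive coordinate $w=z+R^2/z$ maps $\Omega_R$ onto the upper half-plane, and $-f$ is a Pick function of $w$. By the Hamburger--Nevanlinna theorem \cite[Theorem 3.2.1]{Ak}, $f$ is a linear function of $w$ plus $m_\nu(w)$ for a measure $\nu$. So the claim follows from the first part.

Affine maps clearly preserve $\PP$. It remains to show that $1/(m_\nu+g)\in\PP$ for $g\in\K$. Choose $u\in\K$ of even degree and with positive leading coefficient, such that $(S_\nu+g)/u$ has one of the forms
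\[
-z+O(1),\qquad z^{-1}+O(z^{-2}),\qquad\pm1+z^{-1}+O(z^{-2}).
\]
If $S_\nu+g$ has odd degree, a monomial $u$ gives the first or the second form, depending on the sign of the leading coefficient. If the degree is even, a monomial times $1+\tau/z$ gives the third form. Absorb so much of $\nu$ in $g$ that $u>0$ on the support and $\int d\nu/u<1$. By \eqref{eq:mult},
\[
f_1=(m_\nu+g)/u=m_{\nu/u}+g_1,
\]
where $g_1\in\K$ is $-z+O(1)$, or a constant plus $\beta/z+O(z^{-2})$ with $\beta>0$. Such a $g_1$ has negative imaginary part in $\Omega_R$ for large $R$. The same is then true of $f_1$ and of $-1/f_1$. By the claim, $-1/f_1\in\PP$.
\end{proof}

\begin{prop}\label{prop:rigid}
A measure $\mu$ has infinite index if and only if $m_\mu$ is the only element of $\PP$ with expansion $S_\mu$.
\end{prop}
\begin{proof}
Suppose that $\mu_n=(1+x^2)^n\mu$ has the same moments as another measure $\nu$. There is a polynomial $P$ with $m_\mu=(m_{\mu_n}+P)/(1+z^2)^n$. Then $(m_\nu+P)/(1+z^2)^n$ is a second element of $\PP$ with expansion $S_\mu$.

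Conversely, suppose that $f\in\PP$ has expansion $S_\mu$ and that $\delta=f-m_\mu\not\equiv0$. By \eqref{eq:mult} we can write $f=m_{h\nu}+g$. Here $\nu$ lives on $|x|>1$, the function $h$ has no zeros or poles on two half-lines that contain the support, and $g\in\K$ vanishes at $\infty$. For a large $R>1$, Cauchy's formula gives $g=m_\kappa$ in $|z|>R$, with $\kappa$ a complex measure on the circle $|z|=R$. So $\delta=m_\eta$, where $\eta=h\nu+\kappa-\mu$ has vanishing moments.

For a polynomial $p$ put
\[
\|p\|^2=\int|p|^2(1+x^2)\,d\mu,\qquad[p]=\max_{|z|=R}|p(z)| .
\]
For $e=0$ or $e=1$ the function $x^eh$ has constant sign on the support of $\nu$. Therefore
\[
\int|p|^2|h|\,d\nu\le\Big|\int x^ep(x)\overline{p(\bar x)}\,d(\mu-\kappa)\Big|\le L\big(\|p\|+[p]\big)^2 .
\]
Since the moments of $\eta$ vanish, $p^2m_\eta=m_{p^2\eta}$. Hence
\begin{equation}\label{eq:pdelta}
|p(z)|^2|\delta(z)|\le\frac{L\,(\|p\|+[p])^2}{|\im z|},\qquad3R<|z|<4R .
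\end{equation}
The function $\delta$ is of bounded type in $\Omega_R$, so $\log|\delta|$ is a difference of two positive superharmonic functions there. It follows that $\log|\delta|$ is integrable with respect to area on the annulus in \eqref{eq:pdelta}. As $\log^+|p|$ is subharmonic, \eqref{eq:pdelta} implies
\[
\max_{|z|=2R}|p(z)|\le L_0\big(\|p\|+[p]\big)
\]
with $L_0$ independent of $p$.

Fix $n$ with $2^n\ge2L_0$, and apply this to $p=z^np_1$. Since $[p]\le2^{-n}\max_{|z|=2R}|p|$, we obtain $[p]\le\|p\|$. In particular
\[
|p_1(iR)|^2\le\int|p_1|^2(1+x^2)^{n+1}d\mu
\]
for every polynomial $p_1$. So $(1+x^2)^{n+1}\mu$ is indeterminate.
\end{proof}

Lemma \ref{lem:P} and Proposition \ref{prop:rigid} give the second invariance theorem.

\begin{theorem}\label{thm:index}
Let $S_{\mu_2}(\chi_2)=G\cdot S_{\mu_1}(\chi_1)$, with positive coordinates $\chi_1,\chi_2$ and $G\in\GL_2(\K)$. Then $\mu_1$ has infinite index if and only if $\mu_2$ has infinite index.
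\end{theorem}

The addition of a compactly supported measure, treated in \cite{Yu}, is the case $G=\smat1g01$. We also need a sufficient condition for the index not to be infinite. Its proof is the classical interpolation argument, cf.\ \cite{BS}, averaged over the nodes.

\begin{lemma}\label{lem:count}
Let $\nu$ be a measure on $|x|>R$, and let $h\in\K$ have no zeros or poles in $R\le|z|<\infty$. Assume that the signed measure $\omega=h\nu$ satisfies
\begin{equation}\label{eq:pearson}
q\,\omega(E/q)=\gamma\int_Ex^{-k}\,d\omega(x)
\end{equation}
for all Borel sets $E\subseteq\{|x|>R_1\}$, where $R_1\ge R$. If the support of $\nu$ in $|x|>R_1$ meets at least $k/2$ different orbits $\alpha q^\Z$, then $\nu$ does not have infinite index.
\end{lemma}
\begin{proof}
Let $j=\lceil k/2\rceil$. Choose compact intervals $I_1,\dots,I_j$ in $|x|>R_1$ of positive $\nu$-measure, such that the sets $q^\Z I_i$ are disjoint. For $a\in I_1\times\dots\times I_j$ put $W_a(z)=\prod_i(z/a_i;q)_\infty$. The zeros of $W_a$ are the points $a_iq^{-n}$, $n\ge0$, and uniformly in $a$
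\[
|W_a'(a_iq^{-n})|\ge L^{-n-1}q^{-jn^2/2}.
\]
For a polynomial $p$ the quotient $p/W_a$ tends to $0$ on circles between the zeros, so it equals the sum of its principal parts. Evaluating at $z_0=\sqrt{-1}$ gives
\[
|p(z_0)|\le\sum_{i,n}L^{n+1}q^{jn^2/2}\,|p(a_iq^{-n})| .
\]
Iterating \eqref{eq:pearson} we find
\[
\int_{I_i}|p(xq^{-n})|^2\,d|\omega|(x)\le L^nq^{-kn^2/2}\int_{q^{-n}I_i}|p|^2\,d|\omega| .
\]
Now average over each $a_i\in I_i$ with respect to $|\omega|$, and use $2j\ge k$. By the Cauchy--Schwarz inequality,
\[
|p(z_0)|\le\sum_{i,n}L^{n+1}\Big(\int_{q^{-n}I_i}|p|^2\,d|\omega|\Big)^{1/2}\le L\Big(\int|p|^2(1+x^2)^d\,d\nu\Big)^{1/2}
\]
for a sufficiently large integer $d$. So $(1+x^2)^d\nu$ is indeterminate.
\end{proof}

\section{The moment problem}\label{sec:main}
We now come to the main results. Throughout this section $\mu$ is a measure of Laguerre--Hahn type, with matrix $M$, level $k$ and Stokes functional $\Lambda$.

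\begin{theorem}\label{thm:det}
The following are equivalent:
\begin{enumerate}[(a)]
\item $\mu$ is determinate of infinite index;
\item $M$ is unstable;
\item $\Lambda$ is a linear combination of fewer than $k/2$ point evaluations.
\end{enumerate}
In this case there are $j<k/2$ real numbers $\alpha_i$ such that, outside a compact set, $\mu$ consists of one mass point $x(\alpha_iq^{-n})+O(q^{ln})$ for each $i$ and each large $n$. The error estimate holds for every $l$.
\end{theorem}

\begin{theorem}\label{thm:nev}
Let $\mu$ be indeterminate, with Nevanlinna matrix $N$.
\begin{enumerate}[(i)]
\item There is a regular matrix $T\in\GL_2(\K)$ such that
\begin{equation}\label{eq:main}
N(x(\la/q))\,T(\la)=M(\la)\,N(x(\la)).
\end{equation}
In the rational case $T$ is rational. Conversely, an indeterminate measure whose Nevanlinna matrix satisfies \eqref{eq:main} for some $M,T\in\GL_2(\K)$ is of Laguerre--Hahn type.
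\item The eigenvalues of $T_\infty$ satisfy $q^2\le|\tau_1/\tau_2|\le q^{-2}$.
\item Every entire matrix of determinant $1$ that satisfies \eqref{eq:main}, with the same $M$ and some regular $T$, equals $NP$ for a polynomial matrix $P$.
\item There are a non-zero row $g\in\K^2$, a matrix $H\in\GL_2(\K_\C)$, a constant matrix $T_0$ and a row $\Theta$ of theta functions, holomorphic on $\C^*$, such that
\[
g(\la)N(x(\la))=\Theta(\la)H(\la),\qquad\Theta(\la/q^2)\,T_0=\la^k\,\Theta(\la).
\]
If $M_{21}=0$ we can take $g=(0,1)$. The large mass points of $\mu_u$ are then exactly the points $x(\la)$ with $\la$ large and $\Theta(\la)H(\la)u=0$.
\item Every $N$-extremal solution has $\frac k{2\ell}\log r+O(1)$ mass points in $[-r,r]$, and each entry $f$ of $N$ satisfies
\[
\log\max_{|z|=r}|f(z)|=\frac k{4\ell}\log^2r+O(\log r),\qquad r\to\infty .
\]
\end{enumerate}
\end{theorem}

Theorem \ref{thm:det} and the result of Berg and Dur\'an quoted in Section \ref{sec:prelim} give the following criterion. For the last statement, note that $\Lambda\ne0$ because $F$ diverges.

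\begin{cor}\label{cor:det}
If $M$ is semistable, then $\mu$ is either indeterminate or an $N$-extremal measure with finitely many mass points deleted. If the support of $\mu$ is not discrete, then $\mu$ is indeterminate if and only if $M$ is semistable. For $k\le2$ the matrix $M$ is always semistable.
\end{cor}

For weights satisfying a Pearson equation on the $q$-linear lattice, the Nevanlinna functions solve a polynomial system of known degree.

\begin{cor}\label{cor:pearson}
Let $d\mu=w(x)\,dx$ with $p_2(x)w(x/q)=p_1(x)w(x)$ for non-zero real polynomials $p_1,p_2$. Then $\mu$ is indeterminate, $k=\deg p_2-\deg p_1$, and
\[
\big(B(z/q),D(z/q)\big)\,T(z)=p_2(z)\,\big(B(z),D(z)\big),
\]
where $T$ is a polynomial matrix of degree $\lceil\frac12(\deg p_1+\deg p_2)\rceil$ with $\det T=p_1p_2$.
\end{cor}
\begin{proof}
The Pearson equation shows that $p_2(z)m_\mu(z/q)-p_1(z)m_\mu(z)$ is a polynomial $p_3$. So \eqref{eq:riccati} holds with $x(\la)=\la$ and $M=\smat{p_1}{p_3}0{p_2}$. As $\mu$ is absolutely continuous, it has neither infinite index, by Theorem \ref{thm:det}, nor finite index. The matrix $T$ in \eqref{eq:main} is entire, and its degree is given by \eqref{eq:size}.
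\end{proof}

This applies to the weights $x^\alpha\prod_i(-a_ix;q)_\infty/\prod_i(-b_ix;q)_\infty$ on $(0,\infty)$, with $\alpha>-1$, $a_i,b_i>0$, and any number of factors, provided the denominator has more of them.

\begin{rem}
Consider the $q^{-1}$-Al-Salam--Chihara polynomials in the parameters $a,s$ of \cite{Gr}. Here $x(\la)=\la+\la^{-1}$ and $M_{21}=0$. By \cite{CI}, $B$ and $D$ are linear combinations of the two products $(as^{\pm1}\la;q)_\infty(as^{\pm1}/\la;q)_\infty$, which also occur in the kernel of the integral transform in \cite{Gr}. So $T/M_{22}$ is conjugate to the diagonal matrix with entries
\[
\frac{1-as^{\pm1}/\la}{1-as^{\pm1}\la/q}.
\]
We read off $k=2$ and $\tau_1/\tau_2=s^{\pm4}$. Theorem \ref{thm:nev}(ii) becomes $q\le|s|^2\le q^{-1}$. Apart from the end points, this is the condition for indeterminacy of Askey and Ismail \cite{AI}.
\end{rem}

\begin{rem}
The measure $\sum_{n\ge0}q^{kn^2/2}\delta_{q^{-n}}$ has level $k$, and its Stokes functional is a multiple of one point evaluation. So it has infinite index precisely for $k\ge3$.

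Theorems \ref{thm:det} and \ref{thm:nev} have two limitations. First, the stability of $M$ cannot separate indeterminacy from a finite index. Deleting a mass point of an $N$-extremal measure makes it determinate, but changes $M$ only by a gauge transformation. Second, we do not give the coefficients of $T$ in closed form. In the rational case there are finitely many of them, and the proof of Theorem \ref{thm:transfer} obtains $T$ as the limit of the matrices $T_n$. Up to gauge, these are the Lax matrices of the orthogonal polynomials \cite{Ma}, \cite{Wi}.
\end{rem}

We prove Theorem \ref{thm:nev} first, because it gives one of the implications in Theorem \ref{thm:det}.

\begin{proof}[Proof of Theorem \ref{thm:nev}]
(i) Theorem \ref{thm:transfer}, with $\chi_1=x(\la)$ and $\chi_2=x(\la/q)$, gives $T\in\GL_2(\K)$ as well as the converse. Iterating \eqref{eq:main} we have
\[
N(x(\la/q^2))\,T^{[2]}(\la)=M^{[2]}(\la)\,N(x(\la)).
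\]
The degree of $\det M^{[2]}$ is $2d$, with $d=\deg\det M$. It is even, so \eqref{eq:size} gives $\|T^{[2]}\|\asymp|\la|^d$. Hence $T$ is regular. In the rational case $T$ is meromorphic on $\C^*$ and at $\infty$. It is meromorphic at $0$ too. This is clear if $\beta_1=0$, and otherwise it follows from Theorem \ref{thm:transfer} in the variable $1/\la$. So $T$ is rational.

For later use we record \eqref{eq:row} for the double step:
\begin{equation}\label{eq:double}
y(x(\la/q^2))\,T^{[2]}(\la)=\rho(\la)\,y(x(\la))+\text{flat},\qquad|\rho(\la)|\asymp|\la|^{d+k}.
\end{equation}
This holds for $|\im\la|\ge1$. The size of $\rho$ follows from the chain rule, which shows that the expansion of $\det M^{[2]}/\rho^2$ has degree $-2k$.

(ii) We may assume $|\tau_1|\ne|\tau_2|$. Then $T_\infty$ has real eigenvectors $u_1,u_2$. Let $\la\to i\infty$. By Lemma \ref{lem:y},
\[
y(x(\la/q^2))\,T^{[2]}(\la)u_i=\la^d\tau_i\,y(x(\la/q^2))u_i\,(1+o(1)).
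\]
So by \eqref{eq:double} the quotient $\psi=yu_1/yu_2$ satisfies
\[
\psi(x(\la/q^2))=\big(\tau_2/\tau_1+o(1)\big)\,\psi(x(\la)).
\]
Both $\psi(x(\la))$ and its reciprocal are $o(|\la|)$ by Lemma \ref{lem:y}. Iteration gives the inequalities.

(iii) Let $\tilde N,\tilde T$ be a second pair. The entire matrix $P=N^{-1}\tilde N$ satisfies
\[
P(x(\la/q^2))=\la^{-d}T^{[2]}(\la)\;P(x(\la))\;\big(\la^{-d}\tilde T^{[2]}(\la)\big)^{-1}.
\]
The outer factors are bounded, so $P$ has polynomial growth.

(iv) Multiply $M$ and $T$ by a scalar such that $G(\la/q)MG(\la)^{-1}=M_0$ in Proposition \ref{prop:normal}. Then $d=-k$. Let $g$ be the second row of $G$ and put $Y=gN(x(\la))$. By \eqref{eq:main} we have $Y(\la/q)T(\la)=Y(\la)$.

The matrix $\la^kT^{[2]}$ is holomorphic and invertible at $\infty$. Such a system is gauge equivalent to a constant one \cite{Sa1}, that is,
\[
\la^kT^{[2]}(\la)=H(\la/q^2)^{-1}\,T_0\,H(\la),\qquad H\in\GL_2(\K_\C).
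\]
Then $\Theta=YH^{-1}$ satisfies the stated equation, and the equation continues it to $\C^*$. If $M_{21}=0$, then $g=(0,G_{22})$, and $G_{22}$ can be absorbed in $H$.

(v) Define the subharmonic function
\[
v(z)=\frac1\pi\int_0^\pi\log|B(z)\cos\phi+D(z)\sin\phi|\,d\phi=\log\tfrac12\max|B(z)\pm iD(z)| .
\]
Then $v=\log\|y\|+O(1)$. The Riesz measure of $v$ is an average of the counting measures of the $N$-extremal supports. These supports interlace, so the Riesz mass of any interval differs by at most one from the number of mass points of $\mu_u$ in it, for every $u$. Let $n(r)$ be this number for the interval $[x(-r),x(r)]$, and let $J(r)$ be the mean of $v(x(\la))$ over $|\la|=r$. Jensen's formula gives
\[
J(r/q^2)-J(r)=\int_r^{r/q^2}n(t)\frac{dt}t+O(1).
\]

On the other hand, \eqref{eq:double} and the regularity of $T$ give
\[
\|y(x(\la/q^2))\|\asymp|\la|^k\,\|y(x(\la))\|,\qquad|\im\la|\ge1 .
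\]
The remaining arcs of the circle have angular measure $O(1/r)$. On them $\log\|y\|=o(r)$, because $N$ has exponential type zero and $\det N=1$. Hence $J(r/q^2)-J(r)=k\log r+O(1)$. Since $n$ is increasing,
\[
2\ell\,n(r)\le k\log r+O(1),\qquad2\ell\,n(r/q^2)\ge k\log r+O(1).
\]
This proves the count, as $x(\la)=\la+O(1)$.

The count applies to the zeros of $B$ and $D$, and by interlacing to those of $A$ and $C$. An entire function of exponential type zero with $O(\log r)$ zeros in $|z|\le r$ is a monomial times a canonical product of genus zero. Its logarithmic maximum modulus is therefore its integrated counting function plus $O(\log r)$, which gives the last formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:det}]
The implication (c)$\Rightarrow$(b) is Lemma \ref{lem:unstable}.

(b)$\Rightarrow$(a). Suppose that $\mu'=(1+x^2)^n\mu$ is indeterminate for some $n\ge0$. The series $S_{\mu'}$ equals $(1+z^2)^nS_\mu$ minus a polynomial. So $\mu'$ is of Laguerre--Hahn type, with a matrix $M'$ that is gauge equivalent to $M$. By Theorem \ref{thm:nev}(i) the Nevanlinna matrix of $\mu'$ is a holomorphic gauge transformation, of determinant $1$, from a regular matrix to $M'$. By Lemma \ref{lem:regular}, $M'$ and $M$ are semistable.

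(a)$\Rightarrow$(c). Put $f(\la)=G(\la)\cdot m_\mu(x(\la))$, with $G$ as in Proposition \ref{prop:normal}. By Lemma \ref{lem:P} and Proposition \ref{prop:rigid}, $f$ is the only element of $\PP$ with expansion $F$. The function $\gamma^{-1}\la^k\big(f(\la/q)-b(\la)\big)$ also belongs to $\PP$ and has expansion $F$. Therefore
\begin{equation}\label{eq:exact}
f(\la/q)=\gamma\la^{-k}f(\la)+b(\la).
\end{equation}
Write $f=m_\omega+g$, with $\omega=h\nu$ and $g\in\K$. The measure $\nu$ has infinite index by Theorem \ref{thm:index}. Stieltjes inversion in \eqref{eq:exact} gives \eqref{eq:pearson}. By Lemma \ref{lem:count}, the support of $\omega$ near infinity consists of $j<k/2$ progressions $\alpha_iq^{-n}$. So $f$ is meromorphic for large $\la$, with simple poles at these points.

For $\vartheta\in\VV$, equation \eqref{eq:exact} gives $\vartheta(\la/q)b(\la)=(\vartheta f)(\la/q)-(\vartheta f)(\la)$. Choose the $\alpha_i$ in an annulus $r<|\la|<r/q$ with $r$ large. By the residue theorem,
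\[
\Lambda(\vartheta)=\sum_{i=1}^j\frac{\omega(\{\alpha_i\})}{\alpha_i}\,\vartheta(\alpha_i),
\]
which is (c).

Finally we locate the mass points. They correspond to the poles of the meromorphic function $m_\mu(x(\la))=G^{-1}\cdot f$. If $G_{21}=0$, the large poles are those of $f$. Otherwise they are the zeros of $f-G_{11}/G_{21}$. Fix $l$, and remove the discs $|\la-\xi|<|\xi|^{-l}$ around the poles $\xi$ of $f$. On the remaining set $f$ is asymptotic to $F$ uniformly in all directions, because $\omega$ has moments of all orders. Since $F$ diverges, $f-G_{11}/G_{21}$ is asymptotic there to a non-zero monomial. So it has no large zeros outside the discs, and by the argument principle it has exactly one zero in each distant disc.
\end{proof}

\end{document}
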